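\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On Stokes' formula and the rigidity of star-shaped polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlenker proved that a polyhedron with vertices in convex position is
infinitesimally rigid as soon as it is star-shaped from one of them. We give a
short, self-contained proof: after a projective transformation, we pass a smooth
convex surface through the vertices and apply Stokes' formula on each face. The
same formula gives the refinement of the theorem concerning cone angles.
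\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rigidity and convexity.}

By a theorem of Cauchy \cite{cauchy}, a convex polyhedron is determined up to
congruence by its faces and by the way they are glued. The first-order version
of this statement is due to Dehn \cite{dehn}, and it is the first-order theory
which concerns us here.

A {\it polyhedron} $P$ is a compact region of $\R^3$ bounded by a closed,
connected, triangulated surface. Adjacent faces may be coplanar, so polygonal
faces are covered by drawing diagonals. Given a triangulated surface with
vertices $v_i$, a {\it flex} is a family of vectors $q_i$ such that
$$ \la v_i-v_j,q_i-q_j\ra=0 \quad\mbox{for every edge } [v_i,v_j]~. $$
It is {\it trivial} if the $q_i$ are the values at the $v_i$ of a Killing field
$p\mapsto b+c\times p$. The polyhedron $P$ is {\it infinitesimally rigid} if
every flex of $\partial P$ is trivial.

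\subsection{Vertices in convex position.}

Convexity cannot simply be dropped, as Connelly's flexible polyhedra show
\cite{connelly}. One can try to impose it on the vertices only. Call $P$
{\it weakly convex} if each of its vertices is a vertex of its convex hull. The
following problem goes back to \cite{rcnp}.

\begin{question}\label{q:main}
Must a weakly convex polyhedron be infinitesimally rigid if it can be
triangulated without new vertices?
\end{question}

Special cases were settled by Schlenker \cite{rcnp} and by Connelly and Schlenker
\cite{CS}. Schlenker \cite{star} then treated the star-shaped case, which is our
subject. Izmestiev and Schlenker \cite{IS} extended that result to the case where
the complement of $P$ in its convex hull can also be triangulated without new
vertices, and slightly beyond. Their argument starts from \cite{star} and adds
the Morelli--W{\l}odarczyk theorem on stellar moves, so it is not a shorter route
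to the star-shaped case. To our knowledge Question \ref{q:main} is open in
general (see also \cite{kevo}), and we do not address it.

\subsection{Main result.}

As in \cite{star}, $P$ is {\it star-shaped} with respect to its vertex $v_0$ if
the cones with apex $v_0$ over the faces not containing $v_0$ are non-degenerate
simplices, with disjoint interiors, whose union is $P$. (Polygonal faces
containing $v_0$ are cut along the diagonals issuing from $v_0$.) We give a new
proof of the main theorem of \cite{star}.

\begin{thm}[Schlenker]\label{tm:main}
If a polyhedron is weakly convex, and star-shaped with respect to some vertex,
then it is infinitesimally rigid.
\end{thm}

\subsection{A stronger statement.}

Let $v_1,\dots,v_m$ be the vertices which are not adjacent to $v_0$ in
$\partial P$. The segments $[v_0,v_i]$, $1\leq i\leq m$, are the interior edges
of the decomposition of $P$ into simplices. Let their lengths $l_i$ vary, all
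other edge lengths being fixed, and let $\theta_i$ be the sum of the dihedral
angles of the simplices at $[v_0,v_i]$. Set
$$ \Lambda_P=\left(\frac{\partial\theta_i}{\partial l_j}\right)_{1\leq i,j\leq m}~, $$
the derivatives being taken at the lengths in $P$. This matrix is symmetric: by
the Schl\"afli formula ($\sum_e l_e\,d\theta_e=0$ for a Euclidean simplex with edge
lengths $l_e$ and dihedral angles $\theta_e$), it is the Hessian of the sum of
$\sum_e l_e\theta_e$ over all simplices. We also recover
\cite[Theorem 1.5]{star}.

\begin{thm}[Schlenker]\label{tm:lambda}
For $P$ as in Theorem \ref{tm:main}, the matrix $\Lambda_P$ is positive definite.
\end{thm}

Theorem \ref{tm:main} is proved in Sections 2--4, where $\Lambda_P$ plays no role.
Section 5 is needed only for Theorem \ref{tm:lambda}.

\subsection{A word on the method.}

We keep one step of \cite{star}: sending $v_0$ to infinity turns $P$ into a
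polyhedral graph, called a hat. This rests on the projective invariance of
infinitesimal rigidity, due to Darboux and Sauer (see \cite{projective}), and we
check the case we need by a two-line computation.

The difficulty lies in the rigidity of hats. In \cite{star} it is obtained by
introducing hats with cone singularities, using Izmestiev's computation
\cite{caps} of the Hessian of the total scalar curvature of a convex cap, joining
the given hat to a convex one by a sequence of flips, and finding the rank and the
sign of the change in the Hessian at each flip. We replace all of this by one
application of Stokes' formula. We choose a smooth convex function which vanishes
at the vertices of the hat. The face terms are then non-negative because the
function is convex, and the edge terms are zero because it takes the same value at
both ends of each edge. It makes no difference whether an edge is convex or
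concave.

The formula has close relatives. Integral identities for the rotation field of a
flex were used by Blaschke \cite{blaschke} and Weyl \cite{weyl} to prove the
rigidity of smooth convex surfaces. Our sum of face terms is a finite element
energy whose coefficient is the cofactor matrix of a Hessian. The fact that such
an energy depends only on the values of the potential at the vertices is known in
numerical homogenization and in the statics of masonry, see \cite{DDO,masonry}.
What we have not seen elsewhere is the use of a smooth convex surface through the
vertices to prove the rigidity of a non-convex polyhedral surface in this way.

\section{Hats and their vertices}

We write points of $\R^3$ as $(x,y,z)=(\xi,z)$, and a bar denotes the projection
to the horizontal plane. The vector $c$ is the {\it angular velocity} of the
Killing field $p\mapsto b+c\times p$. Two elementary facts will be used.
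\begin{itemize}
\item A flex of a non-degenerate triangle extends to a unique Killing field.
\item If a Killing field vanishes at two distinct points $p,p'$, then its angular
velocity is a multiple of $p'-p$.
\end{itemize}
The next definition is a slightly wider version of the one in \cite{star}.

\begin{defi}
A {\bf hat} is a compact, connected, triangulated surface $H\subset\R^3$ with
non-empty boundary, whose faces project to non-degenerate triangles with disjoint
interiors. It is {\bf weakly convex} if through each vertex there is a
non-vertical plane which leaves all other vertices strictly below it.
\end{defi}

Theorem \ref{tm:main} will be deduced from the following statement, the
counterpart of \cite[Lemma 2.4]{star}. It is proved in Section 3.

\begin{lemma}\label{lm:main}
If a flex of a weakly convex hat is horizontal at the boundary vertices, then it
is horizontal at all vertices.
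\end{lemma}

Weak convexity enters the proof only through an interpolation property.

\begin{lemma}\label{lm:interp}
Let $H$ be a weakly convex hat. There is a smooth function $g:\R^2\to\R$, with
everywhere positive definite Hessian, such that $F(\xi,z)=z+g(\xi)$ vanishes at
all vertices of $H$.
\end{lemma}

\begin{proof}
Let $p_i=(\xi_i,h_i)$ be the vertices. By hypothesis there are affine functions
$A_i$ with $A_i(\xi_i)=-h_i$ and $A_j(\xi_i)<-h_i$ for $j\neq i$. Set
$$ G(\xi)=\max_j\left(A_j(\xi)+\epsilon|\xi-\xi_j|^2\right)~. $$
If $\epsilon,r>0$ are small enough then, for every $i$, the maximum is attained by
the $i$-th term on the disk $|\xi-\xi_i|\leq r$. Moreover $G-\epsilon|\xi|^2$ is
convex, being a maximum of affine functions.

Let $\rho\geq0$ be a smooth even function of integral $1$, supported in
$|\xi|\leq r$. Convolution with $\rho$ preserves convexity, fixes affine
functions, and adds the constant $\kappa=\int|\xi|^2\rho$ to $|\xi|^2$. So
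$g=\rho*G-\epsilon\kappa$ is smooth, $g(\xi_i)=-h_i$ for all $i$, and
$g-\epsilon|\xi|^2$ is convex.
\end{proof}

\section{The rigidity of hats}

Let $H$ be a weakly convex hat with vertices $p_i$, and let $g$ and $F$ be given by
Lemma \ref{lm:interp}. When an interior edge is directed from $p_i$ to $p_j$, we
call $L$ and $R$ the faces on its left and on its right, as seen from above.

\begin{lemma}\label{lm:stokes}
Let numbers $w_i$ be attached to the vertices of $H$, with $w_i=0$ on the boundary.
For each face $T$, let $K_T$ be a Killing field whose vertical component equals
$w_i$ at each vertex $p_i$ of $T$, and let $c_T$ be its angular velocity. Then
\begin{equation}\label{eq:stokes}
\sum_T\int_{\bar T}\hess g(\bar c_T,\bar c_T)\,dx\,dy=
\sum_{[p_i,p_j]}(w_j-w_i)\int_0^1
\big\la\nabla F\big(p_i+t(p_j-p_i)\big),\,c_L-c_R\big\ra\,dt~,
\end{equation}
where each interior edge appears once, with either direction, in the second sum.
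\end{lemma}

\begin{proof}
Let $w_T$ be the vertical component of $K_T$, and consider the $1$-form
$$ \alpha_T=\la\nabla F,c_T\ra\,dw_T~. $$
If $c_T=(c_1,c_2,c_3)$, then $\alpha_T=(c_1g_x+c_2g_y+c_3)(c_1\,dy-c_2\,dx)$, so that
$$ d\alpha_T=(c_1^2g_{xx}+2c_1c_2g_{xy}+c_2^2g_{yy})\,dx\wedge dy~. $$
Orient the faces by $dx\wedge dy$. By Stokes' formula, the left-hand side of
(\ref{eq:stokes}) is $\sum_T\int_{\partial T}\alpha_T$. Along an edge
$t\mapsto p_i+t(p_j-p_i)$ of $T$ we have $dw_T=(w_j-w_i)\,dt$. Boundary edges
therefore contribute $0$. An interior edge contributes the integral of
$\alpha_L-\alpha_R$, which is the corresponding term on the right.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:main}]
Apply (\ref{eq:stokes}) to the vertical components $w_i$ of the flex and to the
Killing fields $K_T$ which extend it on the faces. For an interior edge
$[p_i,p_j]$, the field $K_L-K_R$ vanishes at $p_i$ and $p_j$, so
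$c_L-c_R=\lambda(p_j-p_i)$ for some $\lambda\in\R$. The integral attached to this
edge is thus
$$ \lambda\big(F(p_j)-F(p_i)\big)=0~. $$
So the left-hand side of (\ref{eq:stokes}) is zero. Since $\hess g$ is positive
definite, every $c_T$ is vertical, which means that every $K_T$ has constant
vertical component. As $H$ is connected, all the $w_i$ are equal, and they vanish
on the boundary.
\end{proof}

\section{Sending a vertex to infinity}

Let $P$ be weakly convex and star-shaped with respect to $v_0$. Since $v_0$ is a
vertex of the convex hull, there are orthonormal coordinates in which $v_0=0$ and
all other vertices $v_i=(x_i,y_i,z_i)$ have $z_i>0$. Let $D$ be the union of the
faces not containing $v_0$. It is the complement in $\partial P$ of the open star
of $v_0$, hence a connected surface with boundary. It contains all vertices but
$v_0$, and its boundary vertices are the neighbors of $v_0$.

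For a point $v=(x,y,z)$ with $z>0$ and a vector $q=(q^1,q^2,q^3)$, set
$$ \phi(v)=\frac1z\,(x,y,-1)~,\qquad \psi_v(q)=\frac1z\,\big(q^1,q^2,\la v,q\ra\big)~. $$
Given another such pair $v',q'$, we have
$\la\phi(v'),\psi_v(q)\ra=\la v'-v,q\ra/(zz')-q^3/z$. Applying this to each of the
four terms on the left below, we find
\begin{equation}\label{eq:proj}
\big\la\phi(v)-\phi(v'),\,\psi_v(q)-\psi_{v'}(q')\big\ra=\frac{\la v-v',q-q'\ra}{zz'}~.
\end{equation}

\begin{lemma}\label{lm:hat}
$H=\phi(D)$ is a weakly convex hat, with vertices $p_i=\phi(v_i)$, $i\neq0$.
\end{lemma}

\begin{proof}
The map $\phi$ is projective and injective on $\{z>0\}$, so it sends triangles to
triangles. For a face $T$ of $D$, the projection of $\phi(T)$ is identified with
the section by $\{z=1\}$ of the infinite cone over $T$ with apex $0$. Since $P$ is
star-shaped, those sections are non-degenerate and have disjoint interiors.

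Fix $i\neq0$. By weak convexity some linear form $ax+by+cz$ is larger at $v_i$ than
at all other vertices. One of those is $0$, so we can normalize the value at $v_i$
to be $1$. Dividing by $z_j$ gives
$$ a\,\frac{x_j}{z_j}+b\,\frac{y_j}{z_j}+c-\frac1{z_j}\leq0 \qquad (j\neq 0)~, $$
with equality exactly for $j=i$. So the plane $\{z=-ax-by-c\}$ contains $p_i$, and
the other $p_j$ are strictly below it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Let $(q_i)$ be a flex of $\partial P$. After subtracting a translation, $q_0=0$.
By (\ref{eq:proj}), the vectors $\psi_{v_i}(q_i)$ form a flex of $H$. Its vertical
components $\la v_i,q_i\ra/z_i$ vanish at the boundary vertices, for which
$[v_0,v_i]$ is an edge of $\partial P$. By Lemma \ref{lm:main},
$\la v_i,q_i\ra=0$ for all $i$.

Let $v\mapsto b+c\times v$ be the Killing field which extends $(q_i)$ on a face of
$D$. The three vertices $v_i$ of this face are linearly independent and satisfy
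$\la v_i,b\ra=\la v_i,q_i\ra=0$. So $b=0$, and the field vanishes at $v_0$. The
fields of two faces of $D$ with a common edge $[v_i,v_j]$ thus agree at the three
non-collinear points $v_0,v_i,v_j$, and are equal. Since $D$ is a connected surface,
all its faces have the same Killing field, and the flex is trivial.
\end{proof}

\section{Cone angles}

When cone angles are allowed to appear, the edge terms in (\ref{eq:stokes}) no
longer vanish, and they add up to the quadratic form of $\Lambda_P$. We keep the
notations of Section 4, and use the same letter for a face of $D$ and for its image
in $H$. The interior vertices of $H$ are $p_1,\dots,p_m$.

\begin{proof}[Proof of Theorem \ref{tm:lambda}]
Let $\dot l=(\dot l_1,\dots,\dot l_m)$ be a first-order variation of the interior
lengths, and let $\dot\theta=\Lambda_P\dot l$. For $i>m$ set $l_i=|v_i|$ and
$\dot l_i=0$. Realize this variation separately on the simplex over each face $T$
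of $D$, keeping $v_0$ at the origin, and call $q_i^T$ the velocities of the vertices
of $T$. They form a flex of $T$, and $\la v_i,q_i^T\ra=l_i\dot l_i$. By
(\ref{eq:proj}), the vectors $\psi_{v_i}(q_i^T)$ are the values at the $p_i$ of a
Killing field $K_T$. Lemma \ref{lm:stokes} applies to those fields, with
$w_i=l_i\dot l_i/z_i$.

Consider an interior edge of $H$, directed from $p_i$ to $p_j$. The velocities $q^L$
and $q^R$ induce the same variation of the edge lengths of the triangle
$(v_0,v_i,v_j)$. So $q^L-q^R$ is given on this triangle by a rotation field
$v\mapsto\Omega_{ij}\times v$, and $\Omega_{ji}=-\Omega_{ij}$. Let $\nu=(0,0,1)$. For
any vector $\Omega$,
$$ \psi_v(\Omega\times v)=(\Omega^2,-\Omega^1,0)+\Omega^3\,\nu\times\phi(v)~. $$
Hence $K_L-K_R$ agrees at $p_i$ and $p_j$ with a Killing field of angular velocity
$\Omega_{ij}^3\nu$, and $c_L-c_R=\Omega_{ij}^3\nu+\lambda(p_j-p_i)$ for some
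$\lambda$. The second term contributes $0$ to (\ref{eq:stokes}) as before, while
$\la\nabla F,\nu\ra=1$. The right-hand side of (\ref{eq:stokes}) is therefore
\begin{equation}\label{eq:edges}
\sum_{[p_i,p_j]}(w_j-w_i)\,\Omega^3_{ij}=-\sum_{i=1}^m w_i\sum_{j\sim i}\Omega_{ij}^3~,
\end{equation}
where $j\sim i$ means that $p_j$ is a neighbor of $p_i$.

Now fix $i\leq m$. For $j\sim i$, let $E_j$ be the positive orthonormal frame whose
first two vectors are obtained from $(v_i,v_j)$ by the Gram--Schmidt process. If $T$
contains $[v_i,v_j]$, let $\omega_j^T$ be the angular velocity of $E_j$ when $v_i$ and
$v_j$ move with velocities $q_i^T$ and $q_j^T$. It depends linearly on those
velocities, and the Gram--Schmidt process commutes with rotations, so
$\Omega_{ij}=\omega_j^L-\omega_j^R$.

Let $T=(p_i,p_j,p_k)$ be a face, listed counterclockwise as seen from above. It is on
the left of the edge from $p_i$ to $p_j$, and on the right of the edge from $p_i$ to
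$p_k$. Since $\det(v_i,v_j,v_k)>0$, the frame $E_k$ is obtained by turning $E_j$ around
$v_i/l_i$, in the positive direction, by the dihedral angle $\theta_i^T$ at $[v_0,v_i]$
of the simplex over $T$. Differentiating gives
$\omega_k^T-\omega_j^T=\dot\theta_i^T\,v_i/l_i$. Summing over the faces at $p_i$,
$$ \sum_{j\sim i}\Omega_{ij}=\sum_{T=(p_i,p_j,p_k)}(\omega_j^T-\omega_k^T)
=-\dot\theta_i\,\frac{v_i}{l_i}~. $$
Inserting the vertical component of this relation in (\ref{eq:edges}), we obtain
$$ \la\dot l,\Lambda_P\dot l\ra=\sum_{i=1}^m\dot l_i\dot\theta_i
=\sum_T\int_{\bar T}\hess g(\bar c_T,\bar c_T)\,dx\,dy\geq0~. $$
If equality holds, every $c_T$ is vertical. As in the proof of Lemma \ref{lm:main},
all the $w_i$ then vanish, so $\dot l=0$.
\end{proof}

\end{document}
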